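\documentclass[a4paper]{amsart}

\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Prob}{\boldsymbol{P}}
\newcommand{\E}{\boldsymbol{E}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gaussian Approximation for Non-colliding Particle Systems]
{Gaussian Approximation for Densities of Non-colliding Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Naganuma and Taguchi: a
$d$-dimensional non-colliding particle system of Dyson type has a continuous
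density if its gaps have enough inverse moments. We switch off the drift
shortly before the terminal time and show, by Minkowski's inequality, that the
$p$th roots of the resulting densities converge uniformly. The proof of this
theorem uses no Malliavin calculus, It\^o formula or parabolic estimate, and it
lowers the required order of the inverse moments from $p>6d$ to $p>d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A stochastic differential equation (SDE) with regular coefficients and
non-degenerate noise has a regular density. The question is harder when the
drift blows up on the boundary of the state space, as it does for Dyson Brownian
motion \cite{Dyson} and its perturbations. Continuity of the density on all of
$\R^d$ then includes the assertion that it tends to zero at the boundary. We
recall three approaches to such questions.

The first is Malliavin calculus. Naganuma and Taguchi \cite{NT} proved the
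continuity of the density for non-colliding particle systems under an inverse
moment condition on the gaps. They regularize the SDE, show that the solution
and its Jacobian are Malliavin differentiable, and construct a vector field
that satisfies the local non-degeneracy criterion of \cite{FN,Naganuma}.

The second is the Fokker--Planck equation. There is an extensive regularity
theory for drifts that are integrable with respect to the solution; see
\cite{BKRS}. The work closest to ours is that of Romito \cite{RomitoHolder} on
finite-dimensional projections of the stochastic Navier--Stokes equations. From
Duhamel's formula and a moment of the drift of order larger than the dimension,
he derives an inequality that is sublinear in a time-weighted supremum norm of
the density. To use it, he first shows that this norm is finite for
approximating equations. He then improves the time weight by iteration, obtains
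a uniform bound, and deduces H\"older continuity from that bound.

The third, introduced by Fournier and Printems \cite{FP} and developed by
Debussche and Romito \cite{DR}, replaces the last short stretch of the path by a
conditionally Gaussian one; see also the interpolation method of Bally and
Caramellino \cite{BC}. In \cite{DR,RomitoSimple} this approximation is combined
with a duality argument and gives densities in Besov spaces, which in
\cite{RomitoSimple} yields H\"older continuity only in dimension one.

We take the approximation from the third approach and compare the $p$th roots of
the approximate densities. A $p$th root of this kind is an $L^p$ norm, so the
triangle inequality bounds the difference of two consecutive roots by the
$p$th moment of the drift alone. The unknown density does not occur in the
bound. Hence no a priori estimate or bootstrap is needed, and existence,
boundedness and continuity of the density follow together from one geometric
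series.

Our contribution is this argument. The threshold $p>d$ and the exponent
$(1-d/p)/2$ already occur in the estimates of \cite{RomitoHolder}, and we do not
claim that Proposition~\ref{prop:density} below is beyond the reach of that
method. Roots of densities are also used by Luise and Savar\'e \cite{LS}, who
bound the Hellinger distance between two heat flows by the Wasserstein distance
between their initial laws. Lemma~\ref{lem:root} is an elementary supremum-norm
analogue of their estimate.

\subsection{Main Result}

Fix $d\geq 2$ and $0<T<\infty$, and let
$\Delta_d=\{x\in\R^d: x_1<\dots<x_d\}$. Let $\sigma$ be an invertible
$d\times d$ matrix and let $\alpha_{ik}=\alpha_{ki}\geq 0$. The drift is
$f=a+b$, where
\[
  a_i(x)=\sum_{k\neq i}\frac{\alpha_{ik}}{x_i-x_k},\qquad x\in\Delta_d,
\]
and $b\colon\R^d\to\R^d$ is a Borel function with $|b(x)|\leq B(1+|x|)$ for some
constant $B$. For $\bar x\in\Delta_d$ we study the SDE
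\begin{equation}\label{eq:sde}
  X(t)=\bar x+\int_0^t f(X(s))\,ds+\sigma W(t),\qquad 0\leq t\leq T.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion with respect to a filtration
$\{\F(t)\}$ satisfying the usual conditions, and solutions are continuous and
adapted.

\begin{assumption}\label{ass:moment}
The process $X$ solves \eqref{eq:sde} and almost surely stays in $\Delta_d$ on
$[0,T]$. Moreover, for some $p>d$,
\begin{equation}\label{eq:inverse}
  \max_{i\neq j}\,\sup_{0\leq t\leq T}\E\bigl[|X_i(t)-X_j(t)|^{-p}\bigr]<\infty.
\end{equation}
\end{assumption}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:moment}, for every $0<t\leq T$ the law of $X(t)$ has a
bounded continuous density on $\R^d$.
\end{theorem}

The main theorem of Naganuma and Taguchi \cite[Theorem~1.2]{NT} asserts the
existence of a continuous density when $b$ is smooth with bounded derivatives,
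$X$ is the unique strong solution, and \eqref{eq:inverse} holds with $p=6q$ for
some $q>d$. It is therefore contained in Theorem~\ref{thm:main}.

The same paper gives conditions on the coefficients under which its theorem
applies. For completeness we recover these results too. Let $\lambda$ be the
largest eigenvalue of $\sigma\sigma^\top$.

\begin{assumption}\label{ass:coeff}
The function $b$ is Lipschitz and has the form $b=\mu+c$, where $c$ is bounded
and $\mu_k(x)\geq\mu_l(x)$ for $x\in\Delta_d$ and $k>l$. Moreover,
$\alpha_{ik}=\alpha$ for all $i\neq k$, with $\alpha>(d+1)\lambda/2$.
\end{assumption}

\begin{theorem}\label{thm:coeff}
Under Assumption~\ref{ass:coeff}, equation \eqref{eq:sde} has a unique strong
solution in $\Delta_d$, and for every $0<t\leq T$ the law of $X(t)$ has a
bounded continuous density on $\R^d$.
\end{theorem}

For $\sigma=I$ our condition is $\alpha>(d+1)/2$, whereas
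\cite[Theorem~1.4]{NT} requires $\alpha>6d+1/2$. For general $\sigma$,
\cite[Corollary~1.5]{NT} requires $c=0$ and $\alpha>(6d+1)d\sigma_d^2/3$, where
$\sigma_d^2=\max_i\sum_k\sigma_{ik}^2$. This case is also covered, since
$\lambda\leq\tr(\sigma\sigma^\top)\leq d\sigma_d^2$. Hyperbolic systems, with
$f_i(x)=\alpha\sum_{k\neq i}\coth(x_i-x_k)$, are included with $\mu=0$, because
$\coth\xi-1/\xi$ extends to a bounded Lipschitz function on $\R$.

\subsection{Notation and Structure}

The Euclidean norm and inner product are written $|\cdot|$ and
$\langle\cdot,\cdot\rangle$. We put $\|U\|_p=\E[|U|^p]^{1/p}$ for a random
vector $U$, and $\|\varphi\|_\infty=\sup_{y\in\R^d}|\varphi(y)|$ for a function
$\varphi$. For $r>0$, the density of $\sigma W(r)$ is
\[
  g_r(x)=\frac{1}{(2\pi r)^{d/2}|\det\sigma|}
         \exp\Bigl(-\frac{|\sigma^{-1}x|^2}{2r}\Bigr).
\]

Section~\ref{sec:prelim} contains two short lemmas, from which
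Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}.
Section~\ref{sec:coeff} proves Theorem~\ref{thm:coeff} and is not needed for the
main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moments of the Drift}

The particle structure enters the proof of Theorem~\ref{thm:main} only through
the next lemma.

\begin{lemma}\label{lem:drift}
Under Assumption~\ref{ass:moment}, $\sup_{0\leq t\leq T}\|f(X(t))\|_p<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:inverse}, $\sup_{t\leq T}\|a(X(t))\|_p<\infty$. Hence the random
variable
\[
  R=|\bar x|+BT+\int_0^T|a(X(s))|\,ds+\sup_{s\leq T}|\sigma W(s)|
\]
belongs to $L^p$. Equation \eqref{eq:sde} gives
$|X(t)|\leq R+B\int_0^t|X(s)|\,ds$, so $|X(t)|\leq Re^{BT}$ by Gronwall's
inequality on each path. Thus $|b(X(t))|\leq B(1+Re^{BT})\in L^p$.
\end{proof}

\subsection{Roots of Gaussian Convolutions}

\begin{lemma}\label{lem:root}
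Let $1\leq p<\infty$ and $\theta=(1-d/p)/2$. There is a constant $L=L(d,p,\sigma)$
such that, for all random vectors $U,U'$ in $\R^d$, all $r>0$ and all $y\in\R^d$,
\[
  \bigl|\E[g_r(y-U)]^{1/p}-\E[g_r(y-U')]^{1/p}\bigr|
  \leq Lr^{\theta-1}\|U-U'\|_p.
\]
\end{lemma}

\begin{proof}
The Gaussian function $g_1^{1/p}$ has a bounded gradient; let $L$ be its
Lipschitz constant. Then $g_r^{1/p}(x)=r^{-d/(2p)}g_1^{1/p}(x/\sqrt r)$ has
Lipschitz constant $Lr^{\theta-1}$. By Minkowski's inequality,
\begin{align*}
  \Bigl|\bigl\|g_r^{1/p}(y-U)\bigr\|_p-\bigl\|g_r^{1/p}(y-U')\bigr\|_p\Bigr|
  &\leq\bigl\|g_r^{1/p}(y-U)-g_r^{1/p}(y-U')\bigr\|_p\\
  &\leq Lr^{\theta-1}\|U-U'\|_p.\qedhere
\end{align*}
\end{proof}

\section{Gaussian Approximation for Non-colliding Particle Systems}\label{sec:main}

We first treat an arbitrary adapted drift.

\begin{proposition}\label{prop:density}
Let $X(t)=\bar x+\int_0^t u(s)\,ds+\sigma W(t)$, where $u$ is progressively
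measurable and $K=\sup_{0\leq s\leq T}\|u(s)\|_p<\infty$ for some $p>d$. Then
for every $0<t\leq T$ the law of $X(t)$ has a bounded continuous density.
\end{proposition}

\begin{proof}
For $n\geq0$, put $r_n=2^{-n}t$ and $t_n=t-r_n$. Switching off the drift at time
$t_n$ gives
\[
  Y_n=X(t_n)+\sigma\bigl(W(t)-W(t_n)\bigr).
\]
The Brownian increment is independent of $X(t_n)$, so $Y_n$ has the bounded
continuous density
\[
  \rho_n(y)=\E\bigl[g_{r_n}(y-X(t_n))\bigr].
\]
To compare $\rho_n$ with $\rho_{n+1}$, we write it with the kernel
$g_{r_{n+1}}$. Since $t_{n+1}-t_n=r_{n+1}$ and
$g_{r_n}=g_{r_{n+1}}*g_{r_{n+1}}$, independence gives
\[
  \rho_n(y)=\E\bigl[g_{r_{n+1}}(y-U_n)\bigr],
  \qquad
  U_n=X(t_n)+\sigma\bigl(W(t_{n+1})-W(t_n)\bigr).
\]
The difference $X(t_{n+1})-U_n=\int_{t_n}^{t_{n+1}}u(s)\,ds$ has $L^p$ norm at
most $Kr_{n+1}$. Lemma~\ref{lem:root} therefore yields
\begin{equation}\label{eq:key}
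  \bigl\|\rho_{n+1}^{1/p}-\rho_n^{1/p}\bigr\|_\infty
  \leq LK\,r_{n+1}^{\theta},
  \qquad \theta=\frac12\Bigl(1-\frac dp\Bigr)>0.
\end{equation}
The right-hand side is summable in $n$. Hence $\rho_n^{1/p}$ converges uniformly
to a bounded continuous function, and so $\rho_n$ converges uniformly to a
bounded continuous function $\rho\geq0$.

Finally, $Y_n\to X(t)$ almost surely by continuity of the paths. Thus, for every
continuous $\varphi$ with compact support,
\[
  \E[\varphi(X(t))]=\lim_{n\to\infty}\int_{\R^d}\varphi(y)\rho_n(y)\,dy
  =\int_{\R^d}\varphi(y)\rho(y)\,dy,
\]
and $\rho$ is a density of $X(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:drift}, Proposition~\ref{prop:density} applies with
$u(s)=f(X(s))$.
\end{proof}

\begin{remark}
The density is in fact H\"older continuous of order $\theta$. Summing
\eqref{eq:key} gives
$\|\rho^{1/p}-\rho_n^{1/p}\|_\infty\leq LKr_n^\theta/(2^\theta-1)$.
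Lemma~\ref{lem:root} with $U=X(t_n)$ and $U'=U+y-y'$ gives
$|\rho_n^{1/p}(y)-\rho_n^{1/p}(y')|\leq Lr_n^{\theta-1}|y-y'|$. For
$0<|y-y'|\leq t$, choose $n$ with $r_{n+1}<|y-y'|\leq r_n$. Then
$|\rho^{1/p}(y)-\rho^{1/p}(y')|\leq C|y-y'|^\theta$ with $C=C(L,K,\theta)$, and
the claim follows because $\rho$ is bounded.
\end{remark}

\section{Proof of Theorem~\ref{thm:coeff}}\label{sec:coeff}

We verify Assumption~\ref{ass:moment} by Khasminskii's Lyapunov function method.
The use of the Vandermonde determinant to exclude collisions is classical; see
\cite{RS} and \cite[Section~4.3]{AGZ}. Inverse moments of the gaps are also
studied in \cite[Section~4]{NT} and in \cite{NgoT1,NgoT2,DoNgo}.

Suppose that Assumption~\ref{ass:coeff} holds, and fix $p>d$ with
$(p+1)\lambda/2<\alpha$. For $x\in\Delta_d$, set
\[
  V(x)=\prod_{k>l}\Bigl(\frac{1+|x|^2}{x_k-x_l}\Bigr)^p.
\]
Since $x_k-x_l\leq2|x|\leq1+|x|^2$, every factor is at least $1$, and
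\begin{equation}\label{eq:Vlower}
  V(x)\geq\max\bigl\{(x_k-x_l)^{-p},\,(|x|/2)^p\bigr\},\qquad k>l.
\end{equation}
In particular, the sublevel sets of $V$ are compact subsets of $\Delta_d$. Let
$\Gen=\frac12\tr(\sigma\sigma^\top\nabla^2)+\langle f,\nabla\rangle$ be the
generator of \eqref{eq:sde}.

\begin{lemma}\label{lem:lyapunov}
There is a constant $M\geq0$ such that $\Gen V\leq MV$ on $\Delta_d$.
\end{lemma}

\begin{proof}
Put $N=d(d-1)/2$ and write $V=e^{p(G+H)}$, where
\[
  G(x)=N\log(1+|x|^2),\qquad H(x)=-\sum_{k>l}\log(x_k-x_l).
\]
Let $v=-\nabla H$, so that $v_i(x)=\sum_{k\neq i}(x_i-x_k)^{-1}$ and
$a=\alpha v$. For $z\in\R^d$ we have
$\langle z,v\rangle=\sum_{k>l}(z_k-z_l)/(x_k-x_l)$. Hence $\langle x,v\rangle=N$
and $\langle\mu,v\rangle\geq0$. Moreover,
\[
  |v|^2=2\sum_{k>l}(x_k-x_l)^{-2}=\tr\nabla^2H,
\]
because the cross terms in $|v|^2$ cancel in triples: for distinct $i,j,k$, the
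cyclic sum of $(x_i-x_j)^{-1}(x_i-x_k)^{-1}$ is zero. As $H$ is convex,
$\tr(\sigma\sigma^\top\nabla^2H)\leq\lambda\tr\nabla^2H$, and therefore
\[
  \Gen H\leq\Bigl(\frac\lambda2-\alpha\Bigr)|v|^2+\|c\|_\infty|v|.
\]
Next, $|\nabla G|\leq N$, and both $\nabla^2G$ and
$\langle f,\nabla G\rangle=2N(\alpha N+\langle b,x\rangle)/(1+|x|^2)$ are
bounded. So $\Gen G$ is bounded, and
$|\sigma^\top\nabla(G+H)|^2\leq\lambda(|v|+N)^2$. Altogether, for some constant
$C$,
\begin{align*}
  \frac{\Gen V}{pV}
  &=\Gen G+\Gen H+\frac p2\bigl|\sigma^\top\nabla(G+H)\bigr|^2\\
  &\leq\Bigl(\frac{(p+1)\lambda}2-\alpha\Bigr)|v|^2+C(1+|v|).
\end{align*}
The coefficient of $|v|^2$ is negative, so the last expression is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Since $f$ is locally Lipschitz on $\Delta_d$, equation \eqref{eq:sde} has a
unique strong solution until it leaves every compact subset of $\Delta_d$. For
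$m>V(\bar x)$, let $\tau_m$ be the first time at which $V(X)$ reaches $m$.
It\^o's formula for $e^{-Mt}V(X(t))$ and Lemma~\ref{lem:lyapunov} give
\[
  \E\bigl[V(X(t\wedge\tau_m))\bigr]\leq e^{MT}V(\bar x),\qquad 0\leq t\leq T.
\]
Thus $\Prob(\tau_m\leq T)\leq e^{MT}V(\bar x)/m\to0$ as $m\to\infty$, so the
solution exists and stays in $\Delta_d$ on $[0,T]$. By Fatou's lemma,
$\E[V(X(t))]\leq e^{MT}V(\bar x)$ for $0\leq t\leq T$. In view of
\eqref{eq:Vlower}, this proves \eqref{eq:inverse}, and Theorem~\ref{thm:main}
applies.
\end{proof}

\end{document}
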